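\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Counting the Taylor expansions at $1$\\ of polynomials with $\pm1$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the values taken by the first $k$ Taylor coefficients at $z=1$ of a polynomial with $n$ coefficients $\pm1$. If $k\to\infty$ and $k\le\sqrt n/(\log n)^A$ for a suitable constant $A$, the logarithm of this number is asymptotic to
$$\frac{k^2}{2}\log\frac nk\cdot\frac{\theta^2}{-\log(1-\theta^2)},\qquad \theta=\frac{\log k}{\log(n/k)}.$$
The same exponent governs the most likely value, and the probability that two random subsets of $\{1,\dots,n\}$ solve the Prouhet--Tarry--Escott equations. The Gaussian prediction, which omits the last factor, therefore fails as soon as $k$ is a power of $n$. We also show that polynomials with coefficients in $\{-1,0,1\}$ and a $k$-fold zero at $1$ cease to be exponentially numerous at $k=\sqrt{n/\log n}\,(\log\log n)^{\Theta(1)}$.
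\end{abstract}

\section{Introduction}

Our starting point is Konyagin's fair duel problem, as studied by G\"unt\"urk \cite{Gunturk}. Two duellists fire in an order prescribed by signs $a_0,a_1,\dots$, and each shot is fatal with a small probability $\epsilon$. After $n$ shots the advantage of the first duellist is $\epsilon P(1-\epsilon)$, where
\begin{equation}\label{littlewood}
P(z)=\sum_{j=0}^{n-1}a_jz^j,\qquad a_j\in\{-1,+1\}.
\end{equation}
G\"unt\"urk showed that infinite sign sequences are very flexible near $z=1$: they imitate any power series with coefficients in $[-\mu,\mu]$, $\mu<1$, with exponentially small error. We ask how much flexibility $n$ signs provide.

Call the residue of $P$ modulo $(z-1)^k$ its \emph{$k$-jet}. Let $J(n,k)$ be the number of distinct $k$-jets of the $2^n$ polynomials (\ref{littlewood}), and let $p(n,k)$ be the largest proportion of them that share a $k$-jet. The jet carries the same information as the power sums $\sum_j a_jj^i$, $0\le i<k$. Hence the probability that two independent uniformly random subsets of $\{1,\dots,n\}$ have equal power sums of all orders below $k$ lies between $1/J(n,k)$ and $p(n,k)$.

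For fixed $k$ the jet has a Gaussian limit, and $p(n,k)$ has order $n^{-k^2/2}$; see Hal\'asz \cite{Halasz} and Freiman--Litsyn \cite{FL}. At the other end, the jet determines $P$ once $k>\frac{16}{7}\sqrt n+4$, by a theorem of Borwein, Erd\'elyi and K\'os \cite{BEK}. In between, the Gaussian density and the volume of the convex hull of the jets both suggest that $\log J$ and $-\log p$ are asymptotic to $\frac12k^2\log(n/k)$. This count underlies the pigeonhole argument of Bloch and P\'olya \cite{BP}.

The true answer is different. Put
$$E(n,k):=\frac{k^2}{2}\log\frac nk\cdot\frac{\theta^2}{-\log(1-\theta^2)},\qquad \theta:=\frac{\log k}{\log(n/k)}.$$

\begin{theorem}\label{main}
There is an absolute constant $A$ such that
$$\log J(n,k)\sim-\log p(n,k)\sim E(n,k)$$
as $k\to\infty$, uniformly over all $n$ with $k\le\sqrt n/(\log n)^A$.
\end{theorem}

The factor involving $\theta$ tends to $1$ when $k=n^{o(1)}$. It equals $0.869\ldots$ at $k=n^{1/3}$, and it is asymptotic to $1/\log\log n$ at the top of the range. By \cite{BEK}, the theorem covers the whole nontrivial range of $k$ up to a power of $\log n$.

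Our second result concerns the remaining values of $k$. Let $Z(n,k)$ be the number of polynomials of degree less than $n$, with coefficients in $\{-1,0,1\}$, that are divisible by $(z-1)^k$. In the duel, a zero coefficient means that a coin decides who fires. It is an old problem to find the largest $k$ with $Z(n,k)>1$. The classical bounds are $c\sqrt{n/\log n}$ and $C\sqrt n$ \cite{BP,BEK,BM}.

\begin{theorem}\label{transition}
{\rm (a)} If $0<b<2\sqrt{\log2}$ is fixed and $k\le b\sqrt{n\log\log n/\log n}$, then
$$\log Z(n,k)\ge\left(\log2-b^2/4-o(1)\right)n.$$
{\rm (b)} There are absolute constants $c,C>0$ such that, for all large $n$ and all $k\le\sqrt n$,
$$\log Z(n,k)\le Cn\exp\left(-\frac{c\,k^2\log n}{n(\log\log n)^3}\right).$$
\end{theorem}

Thus exponentially many solutions persist beyond the Bloch--P\'olya bound by an unbounded factor. A further factor of about $\log\log n$ leaves only $e^{o(n)}$ of them, well before $k$ reaches $\sqrt n$.

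The cause of the correction is that a zero of high order at $1$ forces zeros at other roots of unity. This phenomenon is known, and was exploited by Boyd \cite{Boyd} and Borwein--Mossinghoff \cite{BM}. The heights of polynomials with prescribed zeros were studied by Bombieri--Vaaler \cite{BV}, whose confluent Vandermonde computation we use, and by Amoroso \cite{Amoroso}. Our task is to evaluate the joint effect of all roots of unity, and to show that nothing else contributes. For the second part we need two published results. If $M$ is a Euclidean lattice, write $\det M$ for its covolume in its span and $\Theta_\sigma(M):=\sum_{v\in M}e^{-\pi|v|^2/\sigma^2}$.

\begin{theorem}[Regev--Stephens-Davidowitz \cite{RS}]\label{reverse}
If $M$ has rank at most $n$ and all its sublattices have determinant at least $1$, then $\Theta_{1/t}(M)\le3/2$ for $t=10(\log n+2)$.
\end{theorem}

Let $dm$ be normalized arc length on the unit circle, and let $\mathcal M(F)=\exp\int\log|F|\,dm$ be the Mahler measure.

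\begin{theorem}[Kronecker; Dobrowolski \cite{Dob}]\label{dob}
There is $c>0$ such that, for $n\ge3$, every nonzero $F\in\Z[z]$ of degree at most $n$ with $\log\mathcal M(F)<c(\log n)^{-3}$ is $\pm z^j$ times a product of cyclotomic polynomials.
\end{theorem}

Throughout, $n$ is large, $\ell:=\log\log n$, and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. We write $\Phi_q$ for the cyclotomic polynomials, $\varphi$ for Euler's function and $\Lambda$ for von Mangoldt's function. Sums and products over $p$ run over primes.

\section{Proof of Theorem \ref{main}}

For $s>L\ge0$ let
$$\Gamma(s,L):=\int_{-1}^1\frac{|y|\,dy}{s-Ly}=\frac{s}{L^2}\log\frac{s^2}{s^2-L^2},$$
with the value $1/s$ at $L=0$. Then $E(n,k)=k^2/\big(2\Gamma(\log(n/k),\log k)\big)$.

The function $-\theta^{-2}\log(1-\theta^2)$ is continuous and at least $1$ on $[0,1)$, and it equals $-\log(1-\theta)+O(1)$. In the range of the theorem we have $\log(n/k^2)\ge2A\ell$. If $A$ is large enough, changing $\log(n/k)$ and $\log k$ by $O(\ell)$ therefore changes $\theta$ by $o(1)$ and $1-\theta$ by a bounded factor. Consequently
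\begin{equation}\label{stable}
\frac{k^2}{2\Gamma(s,L)}\sim E(n,k)\quad\text{if}\quad s=\log\frac nk+O(\ell),\quad 0\le L=\log k+O(\ell).
\end{equation}
Also $E(n,k)\gtrsim k^2(\log n)/\ell$, so errors of size $O(k^2)$ are negligible.

Since $pJ\ge1$, it suffices to prove $\log J\le(1+o(1))E$ and $-\log p\ge(1-o(1))E$. Both inequalities lead to the same quadratic form.

\subsection{A quadratic form on the roots of unity}

Let $R(q,q')$ be the sum of $\log|\zeta-\zeta'|$ over all pairs $\zeta\ne\zeta'$ of roots of unity of exact orders $q$ and $q'$. Put $\eta(q):=\sum_{p\mid q}\frac{\log p}{p-1}$. The formulas for discriminants and resultants of cyclotomic polynomials (see \cite{Apostol} for the latter) give
$$R(q,q)=\varphi(q)\big(\log q-\eta(q)\big),\qquad R(q,qd)=R(qd,q)=\varphi(q)\Lambda(d)\quad(d>1),$$
and $R(q,q')=0$ otherwise. For a real parameter $\lambda$ define
$$B(q,q'):=\varphi(q)(\lambda+\log q)\mathbf 1_{q=q'}-R(q,q').$$
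Given $Q\ge1$, let $B$ denote this matrix restricted to $q,q'\le Q$, and let $L:=\log Q$. Its off-diagonal entries are nonpositive.

\begin{lemma}\label{green}
There is an absolute constant $C_1$ with the following property. Let $\kappa:=C_1\log(L+2)$ and suppose that $\lambda\ge L+10\kappa$. Then $B$ is positive definite, and:
\begin{enumerate}
\item[\rm(i)] the number $G=G(\lambda):=(B^{-1})_{11}$ satisfies $\Gamma(\lambda+\kappa,L)\le G\le\Gamma(\lambda-2\kappa,L)$;
\item[\rm(ii)] if $v_1\ge0$ and $(Bv)_q\ge0$ for $1<q\le Q$, then $v_q\ge0$ for all $q\le Q$;
\item[\rm(iii)] the vector $y_q:=1/q$ satisfies $(By)_q\ge2\varphi(q)/q$, and the vector $x:=G^{-1}B^{-1}e_1$ satisfies $x_1=1$ and $0\le x_q\le1/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the inner product $\langle f,g\rangle=\sum_{q\le Q}\varphi(q)q^{-2}f(q)g(q)$. If $v_q=f(q)/q$, then $(Bv)_q=\frac{\varphi(q)}q(\lambda-T)f(q)$, where $T$ is the self-adjoint operator
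$$Tf(q):=-\eta(q)f(q)+\sum_{d\le Q/q}\frac{\Lambda(d)}df(qd)+\sum_{d\mid q}\Lambda(d)\frac{d\,\varphi(q/d)}{\varphi(q)}f(q/d).$$
(Similar operators occur in the study of gaps between zeros of the zeta function \cite{MO}.) For $d$ a power of $p$, the last fraction is $1$ if $p\mid q/d$, and $p/(p-1)$ otherwise. By Mertens' theorem,
$$T\mathbf 1(q)=\log q+\sum_{d\le Q/q}\frac{\Lambda(d)}d\le L+C_0 .$$
The off-diagonal entries of $T$ are nonnegative, so $\langle f,Tf\rangle\le\langle f^2,T\mathbf 1\rangle\le(L+C_0)\|f\|^2$. Take $C_1$ so large that $\kappa\ge\max(C_0,1)$. Then $\lambda-T\ge9\kappa$ as a quadratic form, and the claim about $By$ holds.

For (ii), let $v^-$ be the negative part of $v$. Then $0\le(v^-)^{\mathsf T}Bv\le-(v^-)^{\mathsf T}Bv^-$, so $v^-=0$. Applying (ii) to $x$ and to $y-x$ completes (iii).

To prove (i) we construct an approximate heat kernel for $T$. For $t\ge0$ and squarefree $q\le Q$ put
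$$u_t(q):=\prod_{p\mid q}(1-p^{-t}),\qquad w_t(q):=q^tu_t(q),\qquad h_t:=\alpha(Lt)u_t+\alpha(-Lt)w_t,$$
where $\alpha(\xi):=\int_0^1ye^{\xi y}dy$. These functions are set to zero at all other $q$. Note that $h_0=e_1$, that $0\le h_t\le e^{Lt}$, and that $h_t(1)=\int_{-1}^1|y|e^{Lty}dy$.

For squarefree $q$, the main part of $T$ is
$$T_0f(q):=\sum_{p\mid q}(\log p)f(q/p)+\sum_{p\le Q/q,\ p\nmid q}\frac{\log p}pf(qp).$$
The first sum equals $(\partial_t+\log q)u_t$ for $f=u_t$, and $(\partial_t-\log q)w_t$ for $f=w_t$. Write $\omega:=\log(L+2)$. Splitting at $p=(L+2)^2$ shows that, for $q\le Q$,
\begin{equation}\label{smallprimes}
\eta(q)\lesssim\omega,\qquad\sum_{p\mid q}\frac{\log^2p}p\lesssim\omega^2 .
\end{equation}
Let $r=\log(Q/q)$. For nonnegative increasing $\psi$, Mertens' theorem and (\ref{smallprimes}) give
$$\sum_{p\le Q/q,\ p\nmid q}\frac{\log p}p\psi(\log p)=\int_0^r\psi+O(\omega\psi(r)).$$
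Take $\psi(\xi)=1-e^{-t\xi}$ and $\psi(\xi)=e^{t\xi}-1$. For $t>0$ we obtain
\begin{align*}
T_0u_t&=(\partial_t+L-t^{-1})u_t+t^{-1}e^{-Lt}w_t+O(\omega u_t),\\
T_0w_t&=(\partial_t-L-t^{-1})w_t+t^{-1}e^{Lt}u_t+O(\omega e^{Lt}u_t).
\end{align*}
From $\alpha(\xi)=((\xi-1)e^\xi+1)/\xi^2$ one checks that
$$\xi\alpha'(\xi)=(\xi-1)\alpha(\xi)+e^\xi\alpha(-\xi).$$
Moreover $e^\xi\alpha(-\xi)=\int_0^1(1-y)e^{\xi y}dy\le\alpha(\xi)$ for $\xi\ge0$. The identity at $\xi=\pm Lt$ therefore gives $T_0h_t=\partial_th_t+O(\omega h_t)$ at squarefree $q$. Hence, at every $q\le Q$,
\begin{equation}\label{heat}
|(T-\partial_t)h_t|\lesssim\omega h_t+Sh_t,
\end{equation}
where $Sf(q):=\sum_{p\mid q}\frac{\log p}{p-1}f(q/p)$ for squarefree $q$, and $Sf(q):=\sum_{d\mid q}\Lambda(d)f(q/d)$ for other $q$.

If $f$ is supported on squarefree numbers, then $\|Sf\|\lesssim\omega\|f\|$. To see this, note that the weight of $qd$ in the inner product is at most $1/d$ times that of $q$. By Cauchy--Schwarz and (\ref{smallprimes}), the squarefree $q$ contribute $\lesssim\omega\|f\|^2\sum_p\frac{\log p}{p(p-1)}$ to $\|Sf\|^2$. At any other $q$ the sum has at most two nonzero terms, so these $q$ contribute
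$$\lesssim\sum_{j\le Q}\frac{\varphi(j)}{j^2}f(j)^2\Big(\sum_p\sum_{i\ge2}\frac{\log^2p}{p^i}+\sum_{p\mid j}\frac{\log^2p}p\Big)\lesssim\omega^2\|f\|^2 .$$

For $s>L$ let $f:=\int_0^\infty e^{-st}h_t\,dt$, so that $f(1)=\Gamma(s,L)$. Integrating (\ref{heat}) gives $\|(s-T)f-e_1\|\le\kappa\|f\|$, if $C_1$ is large enough. Write $(\lambda-T)f=e_1+g$. Then $\|g-(\lambda-s)f\|\le\kappa\|f\|$, and
$$G=\langle e_1,(\lambda-T)^{-1}e_1\rangle=f(1)-\langle f,g\rangle+\langle g,(\lambda-T)^{-1}g\rangle.$$
For $s=\lambda+\kappa$ we have $\langle f,g\rangle\le0$, so $G\ge f(1)$. For $s=\lambda-2\kappa$ we have $\langle f,g\rangle\ge\kappa\|f\|^2$ and $\|g\|\le3\kappa\|f\|$. Since $\lambda-T\ge9\kappa$, this gives $G\le f(1)$.
\end{proof}

\subsection{There are few jets}

In this subsection we assume only that $k\le\sqrt n$. Put $a:=10C_1+3$ and apply Lemma \ref{green} with
\begin{equation}\label{param}
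\lambda=\log(n/k)+2\ell,\qquad Q=\max\big(1,k/(\log n)^a\big).
\end{equation}
Let $m_q:=\lceil kx_q\rceil\le2k/q$ and $F:=\prod_{q\le Q}\Phi_q^{m_q}$. Then $m_1=k$, and $D:=\deg F\le2kQ\le n$.

We may replace the coefficients $\pm1$ by $0,1$. Let $U$ be the $D\times n$ integer matrix of reduction modulo $F$. Its first $D$ columns form the identity matrix, and the jet of $v\in\{0,1\}^n$ is determined by $Uv$. The cubes $Uv+[0,1)^D$ are disjoint for distinct values of $Uv$, and they lie in $U[0,2]^n$. As $[0,2]^n$ lies in a ball of radius $\sqrt n$,
$$J(n,k)\le(2\sqrt n)^D\det(UU^{\mathsf T})^{1/2}.$$

Let $V$ be the matrix with rows $\big(\binom ji\zeta^{j-i}\big)_{0\le j<n}$, where $\zeta$ has order $q\le Q$ and $0\le i<m_q$. Let $V_0$ consist of its first $D$ columns. Then $V=V_0U$, and the confluent Vandermonde formula gives
$$\log|\det V_0|^2=\sum_{q,q'}R(q,q')m_qm_{q'}.$$
The row $(\zeta,i)$ has squared norm at most $n^{2i+1}/i!^2$, and $i!\ge m_q^ie^{-m_q}$. By Hadamard's inequality,
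$$\log\det(UU^{\mathsf T})\le\sum_q\varphi(q)m_q^2\Big(\log\frac n{m_q}+3\Big)-\sum_{q,q'}R(q,q')m_qm_{q'}.$$
If $qm_q/k\ge1/\log n$, the bracket is at most $\lambda+\log q$. For any other $q$, replacing the bracket by $\lambda+\log q$ costs at most $O(k^2/(q\log n))$. So the right side is at most $m^{\mathsf T}Bm+O(k^2)$.

Write $m=kx+v$, where $v_1=0$ and $0\le v_q<1$. Since $Bx=e_1/G$, we have $m^{\mathsf T}Bm=k^2/G+v^{\mathsf T}Bv$. The last term is at most the trace of $B$, which is $O(Q^2\log n)$. By Lemma \ref{green}(i),
\begin{equation}\label{fewjets}
\log J(n,k)\le\frac{k^2}{2\Gamma(\lambda+\kappa,L)}+O(k^2+kQ\log n)\qquad(k\le\sqrt n).
\end{equation}

Now let $k$ be in the range of Theorem \ref{main}. If $Q>1$, the error is $O(k^2)$. If $Q=1$, then $E\sim\frac12k^2\log n$, and the error is $o(E)$ because $k\to\infty$. By (\ref{stable}), $\log J\le(1+o(1))E$.

\subsection{Reduction of the converse to cyclotomic products}

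Identify polynomials with their coefficient vectors, and let $\mathcal D_\rho(F)$ be the Gram determinant of $F,zF,\dots,z^{\rho-1}F$. This is the Toeplitz determinant of order $\rho$ with symbol $|F|^2$.

\begin{lemma}\label{reduction}
In the range of Theorem \ref{main}, there are an integer $\rho\gtrsim n/(\log n)^4$ and a product $F=\prod_q\Phi_q^{m_q}$ with $m_1\ge k$ and $\deg F\le k^2\log n$, such that
$$p(n,k)\le\tfrac94\,\mathcal D_\rho(F)^{-1/2}.$$
\end{lemma}

\begin{proof}
Put $t=10(\log n+2)$, $\sigma=t^2$, $K=\lceil\sigma^2\rceil$ and $N_0=\lfloor n/(2K)\rfloor$. For $N_0\le N\le2N_0$, let $\K_N$ be the lattice of integer polynomials of degree less than $N$ divisible by $(z-1)^k$. It has rank $N-k$.

Let $v_j=\big(\binom ji\big)_{0\le i<k}$ be the jet of $z^j$. By Fourier inversion,
$$p(n,k)\le\int_{[0,1]^k}\prod_{j<n}|\cos(\pi\xi\cdot v_j)|\,d\xi\le\int_{[0,1]^k}\prod_{j<N}|\cos(\pi\xi\cdot v_j)|^K\,d\xi .$$
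The second step is H\"older's inequality for $K$ consecutive blocks of length $N$. All blocks give the same integral, because multiplication by $z$ acts on jets by a matrix in $GL_k(\Z)$. Since $|\cos\pi u|\le e^{-\pi^2u^2/2}$ for $|u|\le1/2$,
$$|\cos\pi u|^K\le\sum_{i\in\Z}e^{-\pi\sigma^2(u-i)^2}=\frac1\sigma\sum_{i\in\Z}e^{-\pi i^2/\sigma^2}\cos(2\pi iu).$$
Integrating term by term gives
\begin{equation}\label{thetabound}
p(n,k)\le\sigma^{-N}\Theta_\sigma(\K_N).
\end{equation}

We now use one step of the canonical filtration of Stuhler and Grayson \cite{Grayson}. For a sublattice $M\subset\K_N$ let
$$\Psi(M):=\log\det M-(\rank M)\log t,\qquad\Psi(0):=0.$$
The standard determinant inequality gives $\Psi(M+M')+\Psi(M\cap M')\le\Psi(M)+\Psi(M')$. So the minimizers of $\Psi$ are closed under sums, and there is a largest one, $M_N$. It is primitive. Let $\rho_N$ be its rank, and identify $\K_N/M_N$ with the projection of $\K_N$ orthogonal to $M_N$.

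By minimality, every sublattice of rank $r$ in $\K_N/M_N$ has determinant at least $t^r$, and every torsion-free quotient of rank $r$ of $M_N$ has determinant at most $t^r$. Theorem \ref{reverse} therefore applies to $t^{-1}(\K_N/M_N)$ and to the scaled dual $tM_N^*$. With Poisson summation it gives
$$\Theta_\sigma(M_N)=\frac{\sigma^{\rho_N}\Theta_{1/\sigma}(M_N^*)}{\det M_N}\le\frac32\,\frac{\sigma^{\rho_N}}{\det M_N},\qquad
\Theta_\sigma(\K_N/M_N)\le\sigma^{N-\rho_N}\Theta_1(\K_N/M_N)\le\frac32\,\sigma^{N-\rho_N}.$$
No translate of a lattice has greater Gaussian mass than the lattice itself. Hence $\Theta_\sigma(\K_N)$ is at most the product of these two quantities, and (\ref{thetabound}) yields
\begin{equation}\label{pdet}
p(n,k)\le\frac{9}{4\det M_N}.
\end{equation}

It remains to choose $N$ so that $M_N$ has the required shape. Hadamard's inequality for the rows of $(v_0,\dots,v_{N-1})$ gives $\det\K_N\le n^{k^2/2}$. Since $\Psi(M_N)\le\Psi(\K_N)$,
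\begin{equation}\label{apriori}
\log\det M_N+(N-\rho_N)\le k^2\log n .
\end{equation}
Both terms on the left are nonnegative, and $k^2\log n<N_0/2$ if $A\ge5$. In particular $\rho_N>N_0/2$.

Let $N<2N_0$, and let $M'$ be either $M_N$ or $zM_N$. Then $M'\subset\K_{N+1}$, and $\Psi(M'\cap M_{N+1})\ge\Psi(M')$ by minimality of $M_N$. Hence $\Psi(M_{N+1}+M')\le\Psi(M_{N+1})$, and so
$$M_N+zM_N\subset M_{N+1}.$$
It follows that $\rho_{N+1}\ge\rho_N+1$. The nonnegative integers $N-\rho_N$ are thus nonincreasing, and they are less than $N_0/2$. We can therefore fix $N$ with $\rho_{N+1}=\rho_N+1$.

Put $\rho=\rho_N$ and $W=\Q M_N$, so that $\dim(W+zW)=\rho+1$. Let $W_i:=\{P:P,zP,\dots,z^iP\in W\}$. Then $W_1$ has codimension one in $W$, and $W_{i+1}=\{P\in W_i:z^iP\in W_1\}$ has codimension at most one in $W_i$. So $W_{\rho-1}$ contains a nonzero primitive integer polynomial $F$. By Gauss's lemma, $F,zF,\dots,z^{\rho-1}F$ is a basis of $M_N=W\cap\Z[z]$. Thus $(\det M_N)^2=\mathcal D_\rho(F)$, the polynomial $F$ is divisible by $(z-1)^k$, and $\deg F\le N-\rho\le k^2\log n$.

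Each Gram--Schmidt vector of this basis is $F$ times a monic polynomial, so its norm is at least $\mathcal M(F)$. By (\ref{apriori}),
$$\log\mathcal M(F)\le k^2(\log n)/\rho\lesssim(\log n)^{5-2A}.$$
For $A\ge5$, Theorem \ref{dob} shows that $F$ is a cyclotomic product times $\pm z^j$. The last factor does not affect $\mathcal D_\rho$, so (\ref{pdet}) proves the lemma.
\end{proof}

\subsection{A lower bound for the Toeplitz determinant}

We have almost no information on the multiplicities in Lemma \ref{reduction}, so we need a lower bound that is linear in them. The following one comes from a change of variables, in the manner of Johansson \cite{Johansson}.

\begin{lemma}\label{toeplitz}
Let $w$ be a smooth function on the unit circle with $0\le w\le\rho/2$, and put
$$I(w):=-\iint\log|z-z'|\,w(z)w(z')\,dm(z)\,dm(z').$$
If $F$ is a polynomial with $\mathcal M(F)=1$, then
$$\log\mathcal D_\rho(F)\ge-2\int w\log|F|\,dm-I(w)-\frac1\rho\int w^2\,dm .$$
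\end{lemma}

\begin{proof}
Let $\tau:=1+(\int w\,dm-w)/\rho$. This is a positive probability density. Let $g$ be an orientation-preserving diffeomorphism of the circle that carries $dm$ to $\tau\,dm$. Substitute $z_i=g(y_i)$ in Heine's formula
$$\mathcal D_\rho(F)=\frac1{\rho!}\int\prod_i|F(z_i)|^2\prod_{i\ne j}|z_i-z_j|\,\prod_i dm(z_i).$$
Then apply Jensen's inequality for the probability density $\frac1{\rho!}\prod_{i\ne j}|y_i-y_j|$. Its one-point intensity is $\rho$, and its two-point intensity is $\rho^2-|\Delta(y'/y)|^2$, where $\Delta(y)=\sum_{j<\rho}y^j$. The result is
$$\log\mathcal D_\rho(F)\ge2\rho\int\tau\log|F|-\rho\int\tau\log\tau+\iint\big(\rho^2-|\Delta(y'/y)|^2\big)\log\frac{|g(y)-g(y')|}{|y-y'|}.$$
The first term is $-2\int w\log|F|$. For the second, $\int\tau\log\tau\le\int(\tau-1)^2\le\rho^{-2}\int w^2$. Since $\int\log|z-z'|\,dm(z)=0$, the part of the double integral containing $\rho^2$ equals $-I(w)$.

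The remaining part is nonnegative. Indeed, fix $y'/y=e^{i\beta}$ with $0<\beta<2\pi$. The length of the arc from $g(y)$ to $g(y')$ has mean $\beta$ as $y$ varies. By concavity of $\log\sin(\cdot/2)$ on $(0,2\pi)$, the mean of the logarithm in the double integral is at most zero.
\end{proof}

We can now complete the proof. Take $F$, $m_q$ and $\rho$ from Lemma \ref{reduction}. Every $q$ with $m_q>0$ satisfies $q\lesssim\varphi(q)\log n$, so
\begin{equation}\label{degree}
\sum_qq\,m_q\lesssim k^2(\log n)^2 .
\end{equation}
Apply Lemma \ref{green} again, this time with
$$Q=k(\log n)^3,\qquad Y=\frac{n}{k(\log n)^{10}},\qquad\lambda=\log Y.$$
If $A$ is large enough, its hypothesis holds and $Y\ge Q\log n$. Put $\mu_q:=kx_q\le k/q$, $\delta_q:=1/(qY)$ and $r_q:=1-\delta_q$. Define
$$w(z):=\sum_{q\le Q}\mu_q\sum_{\zeta\text{ of order }q}\frac{1-r_q^2}{|z-r_q\zeta|^2}.$$

The roots of unity with orders in $[H,2H)$, $H\le Q$, are separated by $\gtrsim H^{-2}$. The corresponding summands of $w$ are Poisson kernels of height $O(kY)$ and width $\asymp1/(HY)\le H^{-2}$. Together they contribute $O(kY)$ at any point. Summing over dyadic $H$ gives
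$$\max w\lesssim kY\log n=n/(\log n)^9=o(\rho).$$
Also $\int w\,dm\le kQ$. So Lemma \ref{toeplitz} applies, and $\rho^{-1}\int w^2dm=O(k^2)$.

The other two terms are estimated using
\begin{equation}\label{distance}
|r\zeta-\zeta'|^2=(1-r)^2+r|\zeta-\zeta'|^2 .
\end{equation}
Below, $q$ and $q'$ denote the orders of $\zeta$ and $\zeta'$. By the Poisson formula,
$$I(w)=-\sum_{\zeta,\zeta'}\mu_q\mu_{q'}\log|r_qr_{q'}\zeta-\zeta'|.$$
For $\zeta=\zeta'$ the logarithm is at least $\log\delta_q=-\lambda-\log q$. For $\zeta\ne\zeta'$ it is at least $\log|\zeta-\zeta'|-\delta_q-\delta_{q'}$. Therefore
\begin{equation}\label{energy}
I(w)\le\mu^{\mathsf T}B\mu+O\Big(kQ\cdot\frac{k\log n}Y\Big)=\frac{k^2}G+O(k^2).
\end{equation}

Similarly,
$$-\int w\log|F|\,dm=-\sum_{\zeta,\zeta'}\mu_qm_{q'}\log|r_q\zeta-\zeta'|.$$
For $\zeta=\zeta'$ the logarithm equals $-\lambda-\log q$. For $\zeta\ne\zeta'$, it exceeds $\log|\zeta-\zeta'|$ by at most $\frac12\log(1+\delta_q^2/|\zeta-\zeta'|^2)$, by (\ref{distance}).

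Fix $q$ and $q'$, and let $d$ be their least common multiple. The ratio $\zeta/\zeta'$ is a $d$-th root of unity, and it takes each value at most $\gcd(q,q')$ times. Since $\sum_{j\ge1}\log(1+u^2/j^2)\le\pi u$ for $u>0$, the total excess for this pair of orders is at most
$$\gcd(q,q')\sum_{j\ge1}\log\Big(1+\frac{\delta_q^2d^2}{16j^2}\Big)\le qq'\delta_q=\frac{q'}Y .$$
By (\ref{degree}) and $\sum_q\mu_q\lesssim k\log n$, it follows that
$$-\int w\log|F|\,dm\ge\sum_{q'}m_{q'}b_{q'}-O(k^2),\qquad b_{q'}:=\sum_{q\le Q}B(q',q)\mu_q .$$
The choice of $\mu$ gives $b_1=k/G$, and $b_{q'}=0$ for $1<q'\le Q$. For $q'>Q$ we have $b_{q'}\ge-k\sum_{d\mid q'}\Lambda(d)=-k\log q'$. By (\ref{degree}), these orders cost at most $O(k^3(\log n)^3/Q)=O(k^2)$. As $m_1\ge k$,
$$-\int w\log|F|\,dm\ge\frac{k^2}G-O(k^2).$$
Combining this with (\ref{energy}) and the three lemmas, we obtain
$$-\log p(n,k)\ge\frac{k^2}{2G}-O(k^2)\ge\frac{k^2}{2\Gamma(\lambda-2\kappa,L)}-O(k^2).$$
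By (\ref{stable}) the right side is $(1+o(1))E(n,k)$. Theorem \ref{main} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{transition}}

For (a) we may take the largest permitted $k$. Part (b) is trivial when $k<\sqrt n/\log n$, since $Z(n,k)\le3^n$. So we assume that $\sqrt n/\log n\le k\le\sqrt n$, and we return to the parameters (\ref{param}). Now $L\sim\frac12\log n$ and $\gamma:=\lambda-L\asymp\ell$, with $\gamma\ge10\kappa$. Hence
\begin{equation}\label{edge}
\Gamma(\lambda+\kappa,L)\sim G\sim\Gamma(\lambda-2\kappa,L)\sim\frac{2\ell}{\log n}.
\end{equation}

In case (a), (\ref{fewjets}) and (\ref{edge}) give $\log J\le(b^2/4+o(1))n$. Some jet is shared by at least $2^n/J$ polynomials (\ref{littlewood}). Subtracting one of them from all of them and dividing by $2$ proves (a).

The proof of (b) has three steps.

\medskip\noindent\emph{A common divisor.}
Let $P\ne0$ be counted by $Z(n,k)$, and let $m_q$ be the exact multiplicity of $\Phi_q$ in $P$. The noncyclotomic part of $P$ has a nonzero integer resultant with $\Phi_q$. Multiplying the numbers $P^{(m_q)}(\zeta)/m_q!$ over the roots $\zeta$ of $\Phi_q$ therefore gives
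$$\sum_{q'}R(q,q')m_{q'}\le\varphi(q)\Big(\log n+m_q\log\frac{en}{m_q}\Big),$$
where the last term is zero if $m_q=0$.

Put $\varepsilon:=(\log n)^{-2}$. The inequality $m\log(eu/m)\le u$, with $u=ne^{-\lambda}/q=\varepsilon k/q$, shows that
$$m_q\log(en/m_q)\le m_q(\lambda+\log q)+\varepsilon k/q.$$
For $q\le Q$ we also have $\log n\le\varepsilon k/q$. Discarding the nonnegative terms with $q'>Q$, we obtain $(Bm)_q\ge-2\varepsilon k\varphi(q)/q$.

By Lemma \ref{green}(ii) and (iii), the vector $m+\varepsilon ky-kx$ is nonnegative. Thus every such $P$ is divisible by
\begin{equation}\label{forced}
F_0:=\prod_{q\le Q}\Phi_q^{\nu_q},\qquad\nu_q:=\max\big(0,\lceil kx_q-\varepsilon k/q\rceil\big)\le2k/q .
\end{equation}

\medskip\noindent\emph{The size of the multiplicities.}
By the spectral theorem,
$$G(\lambda)-G(\lambda+\gamma)\le\gamma\,\|(\lambda-T)^{-1}e_1\|^2=\gamma\,G^2\sum_q\varphi(q)x_q^2 .$$
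By Lemma \ref{green}(i), the left side is at least $\Gamma(L+1.1\gamma,L)-\Gamma(L+1.8\gamma,L)$. This is $\gtrsim1/L$, as one sees by restricting the defining integrals to $[1-\gamma/L,1]$. Using (\ref{edge}), we get $\sum_q\varphi(q)x_q^2\gtrsim(\log n)/\ell^3$. Since $\varepsilon^2\sum_{q\le Q}\varphi(q)/q^2=o(1)$, the triangle inequality gives
\begin{equation}\label{mass}
\sum_q\varphi(q)\nu_q^2\gtrsim\frac{k^2\log n}{\ell^3}.
\end{equation}

\medskip\noindent\emph{Counting the multiples of $F_0$.}
Let $P$ now be any monic real multiple of $F_0$ of degree less than $n$, and put $P_1=P/\|P\|_2$. Around each root of unity $\zeta$ of order $q\le Q$ take the arc $\{\zeta e^{i\beta}:|\beta|\le\nu_q/(8n)\}$. These arcs are disjoint, because $\nu_q\le2k/q$ and $kQ\le n$. On such an arc, Taylor's formula gives
$$|P_1(\zeta e^{i\beta})|\le\sqrt n\,\frac{(n|\beta|)^{\nu_q}}{\nu_q!}\le\sqrt n\,e^{-\nu_q}.$$
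Elsewhere we use $\log|P_1|\le|P_1|^2/2$. As $\mathcal M(P)\ge1$,
$$-\log\|P\|_2\le\int\log|P_1|\,dm\le\frac12-\frac1{8\pi n}\sum_q\varphi(q)\nu_q\Big(\nu_q-\frac12\log n\Big).$$
Here $\sum_q\varphi(q)\nu_q\log n\le2kQ\log n\le n$. By (\ref{mass}), and because $P$ is monic,
$$\|P\|_2\ge s:=\max\Big(1,\ \exp\Big(\frac{c\,k^2\log n}{n\ell^3}-1\Big)\Big)$$
for an absolute constant $c>0$.

Let $M$ be the lattice of integer multiples of $F_0$ of degree less than $n$. We have just shown that all Gram--Schmidt vectors of its basis $F_0,zF_0,\dots$ have length at least $s$. Hence $\Theta_{\sqrt s}(M)\le(\sum_{j\in\Z}e^{-\pi sj^2})^n$. Every polynomial counted by $Z(n,k)$ lies in $M$ and has norm at most $\sqrt n$, so
$$Z(n,k)\le e^{\pi n/s}\,\Theta_{\sqrt s}(M)\le e^{\pi n/s}(1+3e^{-\pi s})^n\le e^{5n/s}.$$
This proves (b). \hfill$\Box$

\section{Remarks}

\subsection{What the jet determines}

Suppose that two polynomials (\ref{littlewood}) have the same $k$-jet, with $k$ as in Section 3. By (\ref{forced}), they agree to order $\nu_q$ at every primitive $q$-th root of unity, $q\le Q$. The exact power sums of a set therefore carry information about its distribution in arithmetic progressions, which a Gaussian approximation cannot see. The vector $x$ of Lemma \ref{green} describes both these forced multiplicities and the ones that are best to impose in the count (\ref{fewjets}).

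\subsection{What remains open}

We have not determined the largest $k$ with $Z(n,k)>1$. Theorem \ref{transition}(b) still allows $e^{o(n)}$ solutions with $k\asymp\sqrt n$. For the number of distinct zeros in $[0,1]$, the order $\sqrt n$ is attained even with coefficients $\pm1$, as Jacob and Nazarov \cite{JN} showed. For the multiplicity at $1$, Theorem \ref{main} suggests that the true order is $\sqrt{n\log\log n/\log n}$. It would also be interesting to know whether $\log J(n,k)\sim\min(E(n,k),n\log2)$ holds for all $k\to\infty$ with $k=o(\sqrt n)$.

\end{document}
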